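# A short proof that a long layer followed by a singleton forces unboundedly many layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabela, Král', Noel and Pierron proved that, for sufficiently large $n$, the packing density of the layered pattern $(n,1,\ell_1,\dots,\ell_k)$ cannot be approached by layered permutations with boundedly many layers. We give a short elementary proof. If a maximizer with finitely many layers existed, one comparison would show that its first layer has length more than $1/2$, and a second that it has length at most $1/2$. The proof works for every $n>1+\ell_1+\dots+\ell_k$. A small refinement determines exactly which patterns $(a,1,b)$ with $a,b\ge2$ need unboundedly many layers.

## 1. Introduction

The *layered permutation* $(m_1,\dots,m_K)$ consists of consecutive decreasing blocks, called *layers*, of sizes $m_1,\dots,m_K$, each lying above the previous one. The *density* $d(\sigma,\pi)$ is the proportion of the $|\sigma|$-element subsequences of $\pi$ that are order-isomorphic to $\sigma$. The *packing density* of $\sigma$ is
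$$\delta(\sigma)=\lim_{M\to\infty}\max_{|\pi|=M}d(\sigma,\pi).$$
A sequence $(\pi_s)$ is *near-$\sigma$-optimal* if $|\pi_s|\to\infty$ and $d(\sigma,\pi_s)\to\delta(\sigma)$. Call a layered pattern $\sigma$ *bounded* if some near-$\sigma$-optimal sequence of layered permutations has a bounded number of layers.

### Previous results

Albert, Atkinson, Handley, Holton and Stromquist proved that every layered pattern with no layer of size one is bounded [1, Theorem 2.7]. They asserted the same for $(a,1,b)$ with $a,b\ge2$ [1, Proposition 2.8]. They also conjectured it whenever the first and last layers have size at least two and no two consecutive layers have size one [1, Conjecture 2.9].

Kabela, Král', Noel and Pierron disproved the assertion and the conjecture. Their main theorem [3, Theorem 3] is Theorem 1 below for all sufficiently large $n$. For $(n,1,2)$ they showed that $n\ge13$ suffices. They also proved that $(a,1,a)$ is bounded for every $a\ge2$, as a special case of [3, Theorems 4 and 5].

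Their proof of the main theorem is the only one I know of. It passes to permutons, proves five claims by comparing a maximizer with five other permutons, and combines the claims in an asymptotic estimate as $n\to\infty$.

### What is new

The main contribution is a simpler proof of that theorem, in the following explicit form.

**Theorem 1.** *Let $k,\ell_1,\dots,\ell_k$ be positive integers and put $L=1+\ell_1+\dots+\ell_k$. If $n>L$ and $\sigma=(n,1,\ell_1,\dots,\ell_k)$, then the number of layers tends to infinity in every near-$\sigma$-optimal sequence of layered permutations.*

Section 2 contains the whole proof. It uses two comparisons and needs no permutons, no asymptotics in $n$ and no cited results.

Section 3 is a supplement, which extends the theorem to $n=L\ge3$. This is the best possible threshold in terms of $L$. It follows that the assertion of [1] fails for every $a\ne b$, and the counterexample $(13,1,2)$ shrinks to $(3,1,2)$.

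Three ingredients come from earlier work. Expressing densities as polynomials in the layer lengths goes back to Price [4]. The derivative identity in Step 1 appears in Burstein and Hästö [2, Section 2]. Subdividing the second layer is one of the five comparisons in [3].

The simplification has two sources. First, varying only the first layer already shows that this layer is long. Second, we subdivide the second layer into a scaled copy of *the maximizer's own tail*. The gain and the bound on the loss then share a factor, which cancels and never has to be estimated.

## 2. Proof of Theorem 1

**Two polynomials.** Put $N=n+L$. A *vector* is a finite sequence $x$ of nonnegative reals, of any length. We write $|x|$ for its sum and use commas for concatenation. Define
$$G(x)=\sum_{b<i_1<\dots<i_k}x_b\,x_{i_1}^{\ell_1}\cdots x_{i_k}^{\ell_k},\qquad
F(x)=\sum_{a<b<i_1<\dots<i_k}x_a^n\,x_b\,x_{i_1}^{\ell_1}\cdots x_{i_k}^{\ell_k}.$$
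These are homogeneous of degrees $L$ and $N$. Deleting an entry cannot increase them, and deleting a zero entry does not change them. For a number $t\ge0$ and vectors $y,z$,
$$F(t,y)=t^nG(y)+F(y),\tag{1}$$
$$G(z,y)\ge G(z)+G(|z|,y).\tag{2}$$
For (1), separate the terms with $a=1$. For (2), consider two disjoint families of terms of $G(z,y)$. Those with all indices in $z$ sum to $G(z)$. Those with $i_1,\dots,i_k$ all in $y$ sum to $G(|z|,y)$, because $x_b$ has exponent one.

**Passing to a maximizer.** Two entries of a layered permutation form an inversion exactly when they lie in the same layer. Hence, for $\pi=(m_1,\dots,m_K)$,
$$d(\sigma,\pi)=\binom{|\pi|}{N}^{-1}\sum_{a<b<i_1<\dots<i_k}\binom{m_a}{n}\,m_b\binom{m_{i_1}}{\ell_1}\cdots\binom{m_{i_k}}{\ell_k}.$$
If $K$ is fixed, $|\pi|\to\infty$ and $m_i/|\pi|\to x_i$ for each $i$, this tends to $AF(x)$, where $A=N!/(n!\,\ell_1!\cdots\ell_k!)$. Every vector of sum $1$ arises as such a limit $x$. So, with $P=\delta(\sigma)/A$, homogeneity gives
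$$F(x)\le P\,|x|^N\qquad\text{for every vector }x.\tag{3}$$
In particular $P>0$.

Suppose the theorem fails. Then some near-$\sigma$-optimal sequence of layered permutations has a subsequence with a constant number of layers. Along a further subsequence the relative layer sizes converge. Their limit $x$ satisfies $|x|=1$ and $F(x)=P$.

Delete the zero entries of $x$. At least $k+2$ entries remain, since $P>0$. Write
$$x=(u,v,y),\qquad w=(v,y),\qquad r=|w|=1-u,$$
where $u,v>0$ are the first two entries. Note that $G(w)>0$. We show that both $u>r$ and $u\le r$.

**Step 1. Varying the first layer gives $u>r$.** By (1) and (3),
$$t^nG(w)+F(w)\le P\,(t+r)^N\qquad\text{for all }t\ge0,$$
with equality at $t=u>0$. The two sides therefore have the same derivative at $u$, that is, $nu^{n-1}G(w)=NP$. Taking $t=0$ gives $F(w)\le Pr^N$. Thus
$$P=u^nG(w)+F(w)\le\frac Nn\,uP+Pr^N,$$
which rearranges to
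$$1+r+\dots+r^{N-1}=\frac{1-r^N}{u}\le\frac Nn.\tag{4}$$
Since $L\le n-1$, the right side is at most $2-1/n$. If $r\ge1/2$, the left side would be at least $2-2^{1-N}>2-1/n$. So $r<1/2<u$.

**Step 2. Subdividing the second layer gives $u\le r$.** Replace the entry $v$ by the vector $z=(v/r)\,w$, which has sum $v$. By (1), (2) and (3),
$$P\ge F(u,z,y)=u^nG(z,y)+F(z,y)\ge u^nG(z)+u^nG(w)+F(y).$$
On the other hand, applying (1) twice gives
$$P=F(u,v,y)=u^nG(w)+v^nG(y)+F(y).\tag{5}$$
Comparing the two, we obtain
$$u^n(v/r)^L\,G(w)=u^nG(z)\le v^nG(y)\le v^nG(w).$$
Cancelling $G(w)$ and using $v\le r$ gives $u^n\le v^{n-L}r^L\le r^n$. This contradicts Step 1 and proves the theorem. $\blacksquare$

## 3. Supplement: the sharp threshold

Cutting a thin slice off the second layer, in place of Step 2, gives one more value of $n$.

**Theorem 2.** *The conclusion of Theorem 1 also holds when $n=L\ge3$.*

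*Proof.* Suppose not, and take $x=(u,v,y)$, $w$ and $r$ as above. The derivations of (1)–(5) did not use $n>L$. We show that both $u^n>r^n/2$ and $u^n\le r^n/2$.

*Lower bound.* Now $N=2n$, so (4) gives $1+r+r^2\le2$, whence $r<2/3$. It also gives $r-u=1-2u\le r^{2n}$. By Bernoulli's inequality, and since $n(2/3)^{2n-1}$ decreases with $n$,
$$(u/r)^n\ge(1-r^{2n-1})^n\ge1-n(2/3)^{2n-1}\ge1-\frac{32}{81}>\frac12.$$

*Upper bound.* Put $\ell=\ell_1$ and
$$S=\sum_{b<i}y_b\,y_i^{\ell},\qquad H=\sum_{i_2<\dots<i_k}y_{i_2}^{\ell_2}\cdots y_{i_k}^{\ell_k},$$
with $H=1$ if $k=1$. Then $H>0$ and $G(y)\le SH$. For $0<\varepsilon<v$, separating the terms with $(b,i_1)=(1,2)$ gives
$$G(\varepsilon,v-\varepsilon,y)=G(w)+\varepsilon(v-\varepsilon)^\ell H.$$
Hence, by (1) and (3),
$$P\ge F(u,\varepsilon,v-\varepsilon,y)\ge u^nG(w)+u^n\varepsilon(v-\varepsilon)^\ell H+(v-\varepsilon)^nG(y)+F(y).$$
Comparison with (5) yields
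$$u^n\varepsilon(v-\varepsilon)^\ell H\le\bigl(v^n-(v-\varepsilon)^n\bigr)SH.$$
Divide by $\varepsilon H$ and let $\varepsilon\to0$ to get $u^n\le n\,v^{n-1-\ell}S$. It remains to show that
$$2n\,v^{n-1-\ell}S\le r^n=(v+y_1+y_2+\cdots)^n.\tag{6}$$

If $k\ge2$, then $1\le\ell\le n-2$. The monomials $v^{n-1-\ell}y_by_i^\ell$ with $b<i$ are distinct, and each has coefficient $n\binom{n-1}{\ell}\ge2n$ on the right side. This gives (6).

If $k=1$, then $\ell=n-1$. For $s,t\ge0$ and $n\ge3$,
$$(s+t)^n-s^n\ge nst^{n-1}+t^n+\binom n2s^2t^{n-2}\ge2nst^{n-1},$$
where the last step uses the AM–GM inequality and $2\sqrt{\binom n2}\ge n$. Take $s=y_1+\dots+y_{i-1}$ and $t=y_i$, and sum over $i$. The left side telescopes, so $2nS\le|y|^n\le r^n$. This is (6). $\blacksquare$

**Corollary 3.** *For $a,b\ge2$, the pattern $(a,1,b)$ is bounded if and only if $a=b$.*

*Proof.* If $a>b$, then $a\ge b+1=L\ge3$, so Theorem 1 or Theorem 2 applies. The case $a<b$ follows by taking reverse-complements, which reverses the order of the layers and preserves densities. The case $a=b$ is the result of [3] quoted in the introduction. $\blacksquare$

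For every $L\ge3$ the pattern $(L-1,1,L-1)$ is bounded, so $n\ge L$ is the best condition that depends only on $L$.

Finally, $(3,1,2)=321465$ is a counterexample of the least possible order to [1, Conjecture 2.9]. Indeed, a layered pattern of order at most five whose first and last layers have size at least two either has no layer of size one or equals $(2,1,2)$. In both cases it is bounded, by the results quoted in the introduction.
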